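\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\var}{\text{Var}}
\newcommand{\are}{\text{ARE}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Precision Gain from Adjustment in Group Sequential Trials without Monotone Censoring: The Exact Range for Any Number of Short-Term Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qian, Rosenblum and Qiu (2019) expressed the precision gain from efficient adjustment at an interim analysis through a few $R$-squared quantities and the treatment effect heterogeneity. Their formula assumes one short-term outcome and monotone censoring, which fails when participants miss a visit and later return. What do the same summaries imply without these restrictions? For any number of short-term outcomes and any distribution of missingness patterns that includes complete cases, we find the exact set of possible precision gains. It is a closed interval whose endpoints solve two explicit semidefinite programs. We give a necessary and sufficient condition for the interval to be a single point, and a closed form for one short-term outcome. We also bound the gain by an effective resistance in an electrical network, of which the monotone formula is the series case. On a lattice of patterns, this bound equals the worst-case gain for all inputs if and only if the lattice contains no crown.
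\end{abstract}

\section{Introduction}

At an interim analysis of a trial with a delayed primary outcome, some participants are still in the pipeline: they have supplied baseline variables, and perhaps short-term outcomes, but no primary outcome. Adjusting for these variables improves precision, and a trial planner needs to know by how much. Qian, Rosenblum and Qiu (2019) answered this for baseline variables $W$, one short-term outcome $L$, equal allocation, and independent, monotone censoring. The asymptotic relative efficiency (ARE) of an efficient estimator against the unadjusted one is then
\begin{equation}\label{eq:qrq}
\are=\frac{1}{1+(p_y/2)\gamma-R^2_W-(1-p_y/p_l)R^2_{L\mid W}}.
\end{equation}
Here $p_l$ and $p_y$ are the proportions with the short-term and primary outcomes observed, $\gamma$ measures treatment effect heterogeneity, and the $R$-squared quantities measure prognostic value. The formula is useful because it needs only a few summaries of the population.

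Efficiency bounds for several outcomes under monotone censoring are classical (Tsiatis, 2006). Adjusted interim analyses have been developed by Van Lancker et al.\ (2020, 2022) and Tsiatis and Davidian (2022), and Li et al.\ (2023) estimate precision gains from external data. Without monotonicity, the efficiency bound involves the inverse of an operator (Robins et al., 1994). The closest recent work is that of Berrett (2024), who characterizes the bound as a minimum over a function space and attains it under smoothness conditions, and Xu et al.\ (2025), who give a tractable approximation with conditions for its exactness. These characterizations take the whole joint distribution as input. Croci et al.\ (2023) and Cowen-Breen et al.\ (2026) optimize linear estimators from overlapping samples, taking a full covariance matrix as input. To our knowledge, what the summaries in \eqref{eq:qrq} imply under nonmonotone censoring has not been determined.

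We determine this exactly, for any number of short-term outcomes of any type and any allocation ratio. The possible values of the ARE form a closed interval that can be computed from the summaries, and every point of it is attained by some distribution.

Three implications matter for planning. First, no formula like \eqref{eq:qrq} exists unless the patterns are essentially monotone. Second, the interval is short when most participants with follow-up data are complete cases, but it can be long otherwise. Third, baseline variables remain at least as valuable as equally prognostic short-term outcomes.

Section~\ref{sec:notation} sets out the model, and Section~\ref{sec:gain} states the results. Section~\ref{sec:examples} gives two numerical examples, and Section~\ref{sec:discussion} lists limitations. All proofs are in the Supplementary Material that follows the references.

\section{Notation and Assumptions}\label{sec:notation}

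Each participant has baseline variables $W$, an arm $A\in\{0,1\}$, and outcomes $X=(L_1,\dots,L_K,Y)$. The short-term outcomes $L_k$ take values in arbitrary standard Borel spaces, and the primary outcome $Y$ is real with finite variance. Index the components of $X$ by $F=\{1,\dots,K,y\}$. At a given analysis we observe independent copies of $(W,A,C,X_C)$, where the \emph{pattern} $C\subseteq F$ lists the available outcomes. Write $p_S=P(C=S)$ and $p_y=P(y\in C)$. The estimand is $\Delta=E(Y\mid A=1)-E(Y\mid A=0)$.

\begin{assumption}\label{a:rand}
(Randomization) $A$ is independent of $W$, with known probabilities $\pi_a=P(A=a)\in(0,1)$.
\end{assumption}

\begin{assumption}\label{a:cens}
(Independent Censoring) $C$ is independent of $(W,A,X)$, and $p_F>0$.
\end{assumption}

\noindent The model is otherwise nonparametric. Under monotone censoring $p_F=p_y$, so $p_F>0$ is also required for \eqref{eq:qrq}. Both assumptions are in force throughout, except that Section~\ref{sec:further} relaxes Assumption~\ref{a:cens}.

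Let $\cL$ be a family of subsets of $\{1,\dots,K\}$ that contains $\emptyset$, the full set, and every possible value of $C\setminus\{y\}$. These are the sets whose prognostic values are specified; one may take all subsets. Put $\cS=\{S,\,S\cup\{y\}:S\in\cL\}$.

A subscript $a$ denotes conditioning on $A=a$. Let $\tau(W)=E_1(Y\mid W)-E_0(Y\mid W)$ and $\sigma^2=\sum_a\var_a(Y)/\pi_a$, and define
\begin{gather*}
\gamma=\frac{2\var\{\tau(W)\}}{\sigma^2},\qquad
R^2_W=\sum_a\frac{\var\{E_a(Y\mid W)\}}{\pi_a\sigma^2},\\
R^2_{S\mid W}=\sum_a\frac{\var_a\{E_a(Y\mid W,X_S)-E_a(Y\mid W)\}}{\pi_a\sigma^2},\qquad
r_S=\frac{R^2_{S\mid W}}{1-R^2_W}.
\end{gather*}
We exclude the trivial cases $\sigma^2=0$ and $R^2_W=1$. When $\pi_a=1/2$, the first three quantities are those in \eqref{eq:qrq}. We call $\gamma$, $R^2_W$ and $r=(r_S)_{S\in\cS}$ the \emph{summaries}. They always satisfy
\begin{equation}\label{eq:adm}
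0\le\gamma\le2R^2_W<2,\qquad r_\emptyset=0,\qquad r_S=1\text{ if }y\in S,\qquad r_S\le r_T\text{ if }S\subseteq T,
\end{equation}
where the upper bound on $\gamma$ is the Cauchy--Schwarz inequality. Numbers satisfying \eqref{eq:adm} are called \emph{admissible}.

The unadjusted difference in means has asymptotic variance $\sigma^2/p_y$. The ARE is this variance divided by the semiparametric efficiency bound for regular, asymptotically linear estimators of $\Delta$.

\section{Range of the Best Possible Precision Gain}\label{sec:gain}

\subsection{Exact Range under Arbitrary Patterns}

Let $H$ be the Hilbert space of square integrable functions $h(W,A,X)$ with $E(h\mid W,A)=0$, and let $P_Sh=E(h\mid W,A,X_S)$. Put
\[
f_0=\frac{2A-1}{\pi_A}\{Y-E(Y\mid W,A)\},\qquad f=\frac{f_0}{\|f_0\|},\qquad M=\sum_Sp_SP_S.
\]
Then $\|f_0\|^2=\sigma^2(1-R^2_W)$, $\|P_Sf\|^2=r_S$, and $M\succeq p_FI$. The following lemma specializes the theory of Robins et al.\ (1994).

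\begin{lemma}\label{lem:bound}
The efficiency bound is $\sigma^2\{\gamma/2+(1-R^2_W)v\}$, where $v=\ip{f}{M^{-1}f}$. Hence
\begin{equation}\label{eq:are}
\are=\frac{1}{p_y\{\gamma/2+(1-R^2_W)\,v\}}.
\end{equation}
\end{lemma}

It remains to find which values of $v$ are compatible with the summaries. Consider positive semidefinite matrices $G$ made of $2\times2$ blocks $G_{ST}=(G^{ij}_{ST})$, for $S,T\in\cS$, that satisfy the linear constraints
\begin{equation}\label{eq:sdp}
\begin{gathered}
G_{\emptyset\emptyset}=0,\qquad G_{ST}=G_{SS}\ \text{ for }S\subseteq T,\qquad G^{11}_{SS}=r_S,\\
\sum_{S,T}p_Sp_TG^{22}_{ST}-2\sum_Sp_SG^{12}_{SS}+1=0.
\end{gathered}
\end{equation}
Let $v_-(p,r)$ and $v_+(p,r)$ be the minimum and maximum of $G^{12}_{FF}$ over these matrices. Each is the value of a semidefinite program of order $2|\cS|$.

\begin{theorem}\label{thm:range}
Fix $K$, the allocation probabilities, the pattern probabilities $p$, and any admissible summaries. The values of the ARE over all distributions with these summaries are exactly the numbers \eqref{eq:are} with
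\[
v_-(p,r)\le v\le v_+(p,r).
\]
\end{theorem}

The bounds hold because the Gram matrix of the functions $P_Sf$ and $P_SM^{-1}f$ satisfies \eqref{eq:sdp}. Relaxations of this type are familiar from the study of quantum correlations (Navascu\'es et al., 2008). The main point is that the relaxation loses nothing. A solution of \eqref{eq:sdp} supplies only abstract projections. In a trial these must be conditional expectations given subsets of one list of variables, and one of those variables must be the primary outcome itself. Lemma~\ref{lem:real} constructs such variables.

\subsection{When the Summaries Determine the Precision Gain}

Call $p$ \emph{essentially monotone} if any two patterns of positive probability are nested, unless both contain $y$. Call $r$ \emph{strict} if $r_S<r_T$ whenever $S\subsetneq T$ and $y\notin S$.

\begin{theorem}\label{thm:point}
(i) Let $p$ be essentially monotone. List $\emptyset$ and the patterns of positive probability that omit $y$ as $\emptyset=S_0\subsetneq\dots\subsetneq S_J$, and put $q_j=P(C\supseteq S_j)$. Then
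\[
\are^{-1}=1+\frac{p_y}{2}\gamma-R^2_W-\sum_{j=1}^J\Big(1-\frac{p_y}{q_j}\Big)\big(R^2_{S_j\mid W}-R^2_{S_{j-1}\mid W}\big).
\]
(ii) If $p$ is not essentially monotone, then $v_-(p,r)<v_+(p,r)$ for every strict admissible $r$.
\end{theorem}

Part (i) is a slight extension of the classical monotone bound and contains \eqref{eq:qrq}. By part (ii), the ARE is a function of the summaries for no other pattern distribution.

\subsection{Impact of a Single Short-term Outcome}

Let $K=1$, and write $r=R^2_{L\mid W}/(1-R^2_W)$. Let $p_{10}$, $p_{01}$ and $p_{11}$ be the probabilities of observing only $L$, only $Y$, and both. Put $p_l=p_{10}+p_{11}$ and
\[
\kappa(\lambda)=\frac{p_{10}\,p_{11}}{p_l\,p_y-p_{10}\,p_{01}\lambda},\qquad0\le\lambda\le1.
\]

\begin{theorem}\label{thm:one}
Suppose $K=1$ and $r>0$. Then
\[
\are=\frac{1}{1+(p_y/2)\gamma-R^2_W-\bar\kappa\,R^2_{L\mid W}},
\]
where the possible values of $\bar\kappa$ form exactly the interval $[\kappa(r),\kappa(1)]$. All of them occur with binary $L$. For binary $L$, $\bar\kappa$ is the average of $\kappa\{\lambda(W,A)\}$ with weight $(P_{\{1\}}f)^2/r$, where
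\[
\lambda(W,A)=\frac{\var\{E(L\mid Y,W,A)\mid W,A\}}{\var(L\mid W,A)}.
\]
\end{theorem}

If $p_{01}=0$, then $\kappa$ is the constant $1-p_y/p_l$ of \eqref{eq:qrq}. Otherwise the gain can also depend on how well $Y$ predicts $L$. The reason is that participants who missed the early visit carry information about the distribution of $L$ through their primary outcomes. The least favorable value $\kappa(r)$ corresponds to the best linear estimator in sampling on two occasions (Patterson, 1950).

\subsection{A Network Formula for the Guaranteed Precision Gain}

The endpoint $v_+$ gives the gain that a planner can count on. In \eqref{eq:qrq} we have $v=r/p_l+(1-r)/p_y$, which is the resistance of two resistors in series. We now extend this reading to general patterns.

Form a graph on $\cS$ with an edge $e=(S,T)$ whenever $S\subsetneq T$, and write $\delta_er=r_T-r_S$. A \emph{routing} is a random increasing chain in $\cS$ that starts at $\emptyset$ and ends at $C$. It specifies an order in which to use each participant's observed outcomes. Let $q_e$ be the probability that $e$ is a step of the chain, and give $e$ the resistance $\delta_er/q_e$. The least effective resistance between $\emptyset$ and $F$ is
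\begin{equation}\label{eq:rho}
\rho(p,r)=\inf_{q,x}\sum_ex_e^2\,\frac{\delta_er}{q_e}.
\end{equation}
Here $q$ ranges over routings and $x$ over real unit flows from $\emptyset$ to $F$. A summand is $0$ if $x_e^2\delta_er=0$, and otherwise it is infinite if $q_e=0$.

A \emph{crown} in $\cL$ consists of distinct sets $U_1,T_1,\dots,U_m,T_m$, with $m\ge3$, whose only strict inclusions are $U_i\subset T_i$ and $U_{i+1}\subset T_i$, where $U_{m+1}=U_1$.

\begin{theorem}\label{thm:net}
We always have $v_+(p,r)\le\rho(p,r)$. Suppose that $\cL$ is a lattice under inclusion, as it is when closed under intersection. Then equality holds for all $p$ and all admissible $r$ if and only if $\cL$ contains no crown.
\end{theorem}

In particular, \eqref{eq:rho} is exact for every pattern distribution when $K\le2$. For any $K$, it is exact when the lattice $\cL$ is a union of two chains, or when its nonempty proper members are pairwise non-nested. When $K\ge3$ and $\cL$ contains all subsets, the semidefinite program can give a strictly better guarantee.

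\subsection{Further Implications}\label{sec:further}

\begin{corollary}\label{cor:width}
Let $s=1-p_\emptyset$. The AREs of two distributions with the same summaries differ by a factor of at most $(p_F+s)^2/(4p_Fs)$. For every $p_F\le s$, this factor is attained with $K=2$.
\end{corollary}

\noindent For instance, the factor is $1.0125$ if 80\% of those with any follow-up are complete cases. The next result extends a comparison of Qian et al.\ (2019) to arbitrary patterns.

\begin{corollary}\label{cor:base}
Fix $p$ and $0<t<1$. Every distribution with $R^2_W=t$ and $R^2_{\{1,\dots,K\}\mid W}=0$ has an ARE at least as large as every distribution with $R^2_W=0$ and $R^2_{\{1,\dots,K\}\mid W}=t$.
\end{corollary}

Finally, suppose that outcomes are only missing at random, so that $\omega_S=P(C=S\mid W,A,X)$ is a function of $(W,A,X_S)$. The unadjusted estimator may then be biased, so we state the result for the efficiency bound itself.

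\begin{corollary}\label{cor:mar}
Let $p^-$ and $p^+$ be pattern distributions with $p^-_F>0$ and $p^-_S\le p^+_S$ for $S\ne\emptyset$. Replace Assumption~\ref{a:cens} by missingness at random with $p^-_S\le\omega_S\le p^+_S$ for $S\ne\emptyset$. Given admissible summaries, the possible efficiency bounds are exactly $\sigma^2\{\gamma/2+(1-R^2_W)v\}$ with $v_-(p^+,r)\le v\le v_+(p^-,r)$.
\end{corollary}

\section{Applying the Range to Trial Planning}\label{sec:examples}

For the MISTIE-II stroke trial, Qian et al.\ (2019) report the rounded estimates $R^2_W=0.36$, $R^2_{L\mid W}=0.08$ and $\gamma=0.02$. They consider an analysis at which 95\% of participants have reached the early visit and 80\% the final visit. Suppose, hypothetically, that each early visit is missed independently with probability $0.2$. Then $(p_{10},p_{01},p_{11})=(0.12,0.16,0.64)$ and $p_l<p_y$, so \eqref{eq:qrq} would wrongly indicate that $L$ reduces precision. Theorem~\ref{thm:one} puts $\bar\kappa$ between about $0.127$ and $0.130$. For these inputs the ARE is $1.568$ at both ends, to three decimals.

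Now suppose that two short-term outcomes are collected on different participants, with $p_{\{1\}}=p_{\{2\}}=0.4$ and $p_F=0.2$. Take $R^2_W=0$, $r_{\{1\}}=r_{\{2\}}=1/2$ and $r_{\{1,2\}}=1$. This is the extreme case in the proof of Corollary~\ref{cor:width}, and the ARE can be any number from $5/3$ to $3$.

\section{Discussion}\label{sec:discussion}

The range in Theorem~\ref{thm:range} is exact in the nonparametric model, and some of the distributions that attain its endpoints are artificial. Under further restrictions, such as a binary $Y$ or joint normality, the bounds remain valid but we do not claim that they are sharp. For $K\ge2$ we give no general closed form for $v_-$.

The results are asymptotic and concern one analysis time. The distribution that attains an endpoint may differ between analyses. We have not treated missing baseline variables or outcomes that are missing not at random.

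\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Benaloh, J. and Leichter, J. (1990). Generalized secret sharing and monotone functions. In \emph{Advances in Cryptology, CRYPTO '88}. Springer.

Berrett, T. B. (2024). Efficient estimation with incomplete data via generalised ANOVA decompositions. arXiv:2409.05729.

Brooks, B., Frankel, A. and Kamenica, E. (2022). Information hierarchies. \emph{Econometrica} 90.

Cowen-Breen, C., Agarwal, A., Bates, S., Cohen, W. W., Eisenstein, J., Globerson, A. and Fisch, A. (2026). Multiple-prediction-powered inference. arXiv:2603.27414.

Croci, M., Willcox, K. E. and Wright, S. J. (2023). Multi-output multilevel best linear unbiased estimators via semidefinite programming. arXiv:2301.07831.

Kelly, D. and Rival, I. (1974). Crowns, fences, and dismantlable lattices. \emph{Canadian Journal of Mathematics} 26, 1257--1271.

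Li, X., Li, S. and Luedtke, A. (2023). Estimating the efficiency gain of covariate-adjusted analyses in future clinical trials using external data. \emph{JRSS B} 85. arXiv:2104.14752.

Lyons, R. and Peres, Y. (2016). \emph{Probability on Trees and Networks}. Cambridge University Press.

Navascu\'es, M., Pironio, S. and Ac\'in, A. (2008). A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations. \emph{New Journal of Physics} 10, 073013.

Patterson, H. D. (1950). Sampling on successive occasions with partial replacement of units. \emph{JRSS B} 12, 241--255.

Qian, T., Rosenblum, M. and Qiu, H. (2019). Improving precision through adjustment for prognostic variables in group sequential trial designs: impact of baseline variables, short-term outcomes, and treatment effect heterogeneity. arXiv:1910.05800.

Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{JASA} 89, 846--866.

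Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics} 8, 171--176.

Tsiatis, A. A. (2006). \emph{Semiparametric Theory and Missing Data}. Springer.

Tsiatis, A. A. and Davidian, M. (2022). Group sequential methods for interim monitoring of randomized clinical trials with time-lagged outcome. arXiv:2204.10739.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

Van Lancker, K., Vandebosch, A. and Vansteelandt, S. (2020). Improving interim decisions in randomized trials by exploiting information on short-term endpoints and prognostic baseline covariates. \emph{Pharmaceutical Statistics} 19. arXiv:1904.04876.

Van Lancker, K., Betz, J. and Rosenblum, M. (2022). Combining covariate adjustment with group sequential, information adaptive designs to improve randomized trial efficiency. arXiv:2201.12921.

Xu, Q., Testa, L., Lei, J. and Roeder, K. (2025). Towards efficient inference under nonmonotone missingness with general imputation. arXiv:2509.24158.

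\endgroup

\newpage
\appendix
\section*{Supplementary Material}

Section~\ref{app:proofs} proves the results stated above. It relies on two constructions, Lemmas~\ref{lem:real} and~\ref{lem:lattice}, which are proved in Section~\ref{app:aux}. For pairs of vectors $B=(m,n)$ and $B'=(m',n')$, we write $B^\top B'$ for the $2\times2$ matrix of inner products.

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:bound}}

We allow missingness at random with $\omega_F$ bounded away from zero, and put $M=\sum_S\omega_SP_S$. Write $P_Ch=\sum_S1(C=S)P_Sh$, which is the conditional expectation of $h$ given the observed data. For $h,h'\in H$,
\[
E(P_Ch\mid W,A)=E(Mh\mid W,A)=0,\qquad E(P_Ch\,P_Ch')=\ip{Mh}{h'}.
\]
Thus $M$ is a bounded, self-adjoint and invertible operator on $H$.

The closed span of the scores for the law of $(W,A,X)$ consists of the functions $h_0(W)+h$ with $Eh_0=0$ and $h\in H$. Such a score induces the observed-data score $h_0+P_Ch$, and the derivative of $\Delta$ along it is $E(\tau h_0)+\ip{f_0}{h}$. Put
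\[
D=\tau(W)-\Delta+P_CM^{-1}f_0.
\]
By the preceding identities, $E\{D(h_0+P_Ch)\}$ equals this derivative. Also, $D$ lies in the closed span of the observed-data scores.

A score for the censoring mechanism is a function of the observed data with mean zero given $(W,A,X)$. It is orthogonal to $D$, because $D$ is the conditional expectation of a function of $(W,A,X)$ given the observed data. Hence $D$ is the efficient influence function (van der Vaart, 1998, Section 25.3). Its variance is $\var(\tau)+\ip{f_0}{M^{-1}f_0}$, as claimed. \qed

\subsection{Lemmas on Configurations}

A \emph{configuration} for an admissible $r$ consists of a real Hilbert space $H$, a unit vector $f$, and orthogonal projections $(P_S)_{S\in\cS}$ with
\[
P_\emptyset=0,\qquad P_F=I,\qquad P_S\preceq P_T\ \text{ for }S\subseteq T,\qquad\|P_Sf\|^2=r_S.
\]
Write $H_S$ for the range of $P_S$, and $M=\sum_Sp_SP_S$. The \emph{value} of the configuration is
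\begin{equation}\label{eq:variational}
v=\ip{f}{M^{-1}f}=\sup_h\{2\ip{f}{h}-\ip{h}{Mh}\}=\sup_{h\ne0}\frac{\ip{f}{h}^2}{\ip{h}{Mh}}.
\end{equation}
It is nonincreasing in $M$. Every trial distribution yields a configuration.

Two configurations can be \emph{mixed} by taking their direct sum with the unit vector $(\sqrt\epsilon f,\sqrt{1-\epsilon}f')$. This averages both $r$ and $v$ with weights $\epsilon$ and $1-\epsilon$.

\begin{lemma}\label{lem:gram}
For admissible $r$, the feasible set of \eqref{eq:sdp} is nonempty and compact. The values of configurations for $r$ form the interval $[v_-,v_+]$, and each occurs in finite dimension.
\end{lemma}

\begin{proof}
Given a configuration, put $g=M^{-1}f$, $B_S=(P_Sf,P_Sg)$ and $G_{ST}=B_S^\top B_T$. The first line of \eqref{eq:sdp} holds because $P_SP_T=P_S$ for $S\subseteq T$. The second line says that $\|Mg-f\|^2=0$. Also $G^{12}_{FF}=v$.

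Conversely, write a feasible $G$ as $G_{ST}=B_S^\top B_T$ for pairs $B_S$ of Euclidean vectors. Let $H_T$ be the span of the vectors in the pairs $B_S$ with $S\subseteq T$, let $H=H_F$, and let $(f,g)=B_F$. For $S\subseteq T$ we have $B_S^\top(B_F-B_T)=0$, so $B_T=(P_Tf,P_Tg)$. This is a configuration for $r$. The last constraint gives $Mg=f$, so its value is $G^{12}_{FF}$.

Since $\|g\|\le1/p_F$, the feasible set is bounded. It is also closed and convex. It is nonempty because we may take $H=L^2[0,1]$, $f=1$, and $P_S$ equal to multiplication by the indicator of $[0,r_S]$.
\end{proof}

A \emph{residual model} is a random vector $(W',X')$, where $X'=(L_1,\dots,L_K,Y')$, $E(Y'\mid W')=0$ and $\var(Y')=1$. It yields a configuration on the functions with mean zero given $W'$, with $f=Y'$ and $P_S=E(\cdot\mid W',X'_S)$. Two residual models are mixed by choosing one at random and recording the choice in $W'$.

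\begin{lemma}\label{lem:real}
Given a finite-dimensional configuration for $r$ with value $v$, there is a residual model for $r$ with value at least $v$, and another with value at most $v$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:range}}

By Lemma~\ref{lem:gram}, every trial distribution and every residual model has its value in $[v_-,v_+]$. Applying Lemma~\ref{lem:real} to extremal configurations therefore gives residual models with values exactly $v_-$ and $v_+$. Mixing gives all values in between.

To turn a residual model into a trial, let $A$, a symmetric random sign $W_0$, and $(W',X')$ be independent. Set $W=(W_0,W')$ and
\[
Y=s_AW_0+\{\pi_0\pi_1(1-R^2_W)\}^{1/2}\,Y',
\]
where $s_1^2/\pi_1+s_0^2/\pi_0=R^2_W$ and $(s_1-s_0)^2=\gamma/2$. Such numbers exist by continuity. Indeed, on this ellipse $(s_1-s_0)^2$ equals $0$ when $s_1=s_0$, and it equals $R^2_W$ when $(s_1,s_0)$ is proportional to $(\pi_1,-\pi_0)$.

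This trial has $\sigma^2=1$ and the required $\gamma$ and $R^2_W$. Multiplication by $(2A-1)\sqrt{\pi_0\pi_1}/\pi_A$ embeds the Hilbert space of the residual model isometrically in that of the trial. It commutes with every $P_S$ and sends $Y'$ to $f$. So $r$ and $v$ are unchanged, and Lemma~\ref{lem:bound} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:one}}

Let $P=P_{\{1\}}$ and $Q=P_{\{y\}}$, so that $Qf=f$. With $g=M^{-1}f$ and $n=Pg$,
\begin{equation}\label{eq:two}
(p_{11}I+p_{01}Q)g=f-p_{10}n.
\end{equation}
Multiplying by $p_yI-p_{01}Q$ gives $p_yp_{11}g=p_{11}f-p_yp_{10}n+p_{10}p_{01}Qn$. Applying $P$ then gives $(p_lp_yI-p_{10}p_{01}PQP)n=p_{11}Pf$. The inner product of \eqref{eq:two} with $f$ now yields
\begin{equation}\label{eq:kappa}
p_yv=1-p_{10}\ip{Pf}{n}=1-r\bar\kappa,\qquad\bar\kappa=\ip{u}{\kappa(PQP)u},\quad u=Pf/\sqrt r.
\end{equation}
Together with \eqref{eq:are}, this is the stated formula.

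The function $\kappa$ is nondecreasing and convex. We have $0\preceq PQP\preceq I$ and $\ip{u}{PQPu}=\|Qu\|^2\ge\ip{f}{u}^2=r$. The spectral theorem and Jensen's inequality give $\kappa(r)\le\bar\kappa\le\kappa(1)$.

For binary $L$, the range of $P$ consists of multiples of $L-E(L\mid W,A)$ by functions of $(W,A)$. On this range, $PQP$ is multiplication by $\lambda(W,A)$. This gives the weighted average.

For sharpness, use residual models in which $L$ and $Y'$ are symmetric signs given $W'$. If $W'$ is constant and their correlation is $\sqrt r$, then $\bar\kappa=\kappa(r)$. If $L=Y'$ on a baseline stratum of probability $r$ and they are independent elsewhere, then $\bar\kappa=\kappa(1)$. Mix these models and embed them as in the proof of Theorem~\ref{thm:range}. \qed

\subsection{Proof of Theorem~\ref{thm:point}}

(i) Put $S_{J+1}=F$, $q_{J+1}=p_y$ and $d_j=(P_{S_j}-P_{S_{j-1}})f$. These vectors are orthogonal and sum to $f$, and $P_{S_i}d_j=1(j\le i)d_j$. A pattern $T\ni y$ of positive probability contains $S_J$ and has $P_Tf=f$, so $P_Td_j=d_j$ for every $j$. Thus $Md_j=q_jd_j$, and $v=\sum_{j=1}^{J+1}(r_{S_j}-r_{S_{j-1}})/q_j$. Substitute this in \eqref{eq:are}.

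(ii) It suffices to find two configurations with different values for some admissible $r^0$. Indeed, strictness makes $r^1=(r-\epsilon r^0)/(1-\epsilon)$ admissible for small $\epsilon>0$, and we can mix each of the two with a fixed configuration for $r^1$. Let $S$ and $T$ be non-nested patterns of positive probability with $y\notin S$.

Suppose first that $y\notin T$. An upward closed family $\mathcal U\subset\cS$ that omits $\emptyset$ and contains every pattern with $y$ defines a one-dimensional configuration $P_R=1(R\in\mathcal U)$. Its value is $1/P(C\in\mathcal U)$. Take
\[
\mathcal U=\{R:R\supseteq S\text{ or }y\in R\},\qquad\mathcal V=\{R:R\supseteq T\text{ or }y\in R\}.
\]
The equal mixture of $\mathcal U$ and $\mathcal V$ has the same $r^0$ as that of $\mathcal U\cap\mathcal V$ and $\mathcal U\cup\mathcal V$. Their values differ, since $1/x$ is strictly convex and both $\mathcal U\setminus\mathcal V$ and $\mathcal V\setminus\mathcal U$ have positive probability.

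Suppose next that $y\in T$. In $\mathbb R^2$, let $P$ project onto a line at $45$ degrees to $f$. Let $Q$ be either the projection onto $f$ or the identity. For $R\supseteq S$, set $P_R=I$ if $y\in R$ and $P_R=P$ otherwise. For $R\not\supseteq S$, set $P_R=Q$ if $y\in R$ and $P_R=0$ otherwise. Both choices of $Q$ give configurations for the same $r^0$. The coefficients of $P$, $Q$ and $I$ in $M$ are at least $p_S$, $p_T$ and $p_F$. Identity \eqref{eq:kappa}, with these positive coefficients as $p_{10}$, $p_{01}$ and $p_{11}$, gives $\bar\kappa=\kappa(1/2)$ for one choice and $\kappa(1)>\kappa(1/2)$ for the other. \qed

\subsection{Proof of Theorem~\ref{thm:net}}

We use the following lemma. Brooks et al.\ (2022) study an analogous realization problem for distributions of beliefs indexed by a partial order.

\begin{lemma}\label{lem:lattice}
Let positive semidefinite $2\times2$ matrices $\Gamma_S$ be indexed by a finite lattice with no crown, with $\Gamma_S\preceq\Gamma_T$ for $S\le T$. Then there are pairs $B_S$ of Euclidean vectors with $B_S^\top B_T=\Gamma_S$ whenever $S\le T$.
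\end{lemma}

\emph{Step 1: The inequality.} Take any configuration, routing and unit flow. Put $g=M^{-1}f$, and put $D_e=P_T-P_S$ for $e=(S,T)$. Increments along a chain are orthogonal, so
\[
\sum_eq_e\|D_eg\|^2=\sum_Tp_T\|P_Tg\|^2=v.
\]
Conservation of flow gives $\sum_ex_eD_e=P_F-P_\emptyset=I$. Since $\|D_ef\|^2=\delta_er$,
\[
v=\sum_ex_e\ip{D_ef}{D_eg}\le\Big(\sum_ex_e^2\frac{\delta_er}{q_e}\Big)^{1/2}v^{1/2}.
\]
Hence $v_+\le\rho$.

\emph{Step 2: A dual formula.} A \emph{potential} is a function $b$ on $\cS$ with $b_\emptyset=0$, $b_F=1$, and $\delta_eb=0$ whenever $\delta_er=0$. Let $c_T(b)$ be the maximum of $\sum_e(\delta_eb)^2/\delta_er$ over increasing chains from $\emptyset$ to $T$, where the sum is over the steps of the chain and $0/0=0$.

Fix a routing. Contract the edges with $\delta_er=0$, and delete the remaining edges with $q_e=0$. The vertices $\emptyset$ and $F$ stay distinct, and they stay connected because $p_F>0$. By the principles of Thomson and Dirichlet (Lyons and Peres, 2016, Chapter 2), the infimum over $x$ in \eqref{eq:rho} is the reciprocal of $\inf_b\sum_eq_e(\delta_eb)^2/\delta_er$.

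This sum is convex and continuous in $b$. It is linear in $q$, which ranges over a compact polytope. The minimax theorem (Sion, 1958) therefore gives
\begin{equation}\label{eq:dual}
1/\rho=\inf_b\max_q\sum_eq_e\frac{(\delta_eb)^2}{\delta_er}=\inf_b\sum_Tp_Tc_T(b).
\end{equation}

\emph{Step 3: Equality without a crown.} Fix a potential $b$. For an edge $e=(S,T)$, extending a chain shows that $c_T-c_S\ge(\delta_eb)^2/\delta_er$. So the matrices
\[
\Gamma_S=\begin{pmatrix}r_S&b_S\\b_S&c_S\end{pmatrix}
\]
increase with $S$, starting from $\Gamma_\emptyset=0$. Apply Lemma~\ref{lem:lattice} to the lattice $\cL\cup\{F\}$, which has no crown. For $T$ in this lattice, let $H_T$ be spanned by the vectors in the pairs $B_S$ with $S\subseteq T$. Put $H=H_F$ and $(f,g)=B_F$. As in Lemma~\ref{lem:gram}, $B_T=(P_Tf,P_Tg)$. Thus $\|P_Tf\|^2=r_T$, $\|P_Tg\|^2=c_T$ and $\ip{f}{g}=1$.

Each remaining pattern is $T=S\cup\{y\}$ with $S\in\cL$, and it has $b_T=1$. Let $H_T=H_S+\mathbb Rf$. Then
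\[
\|P_Tg\|^2=c_S+\frac{(1-b_S)^2}{1-r_S}\le c_T.
\]
We have built a configuration for $r$ with $\ip{g}{Mg}\le\sum_Tp_Tc_T(b)$. By \eqref{eq:variational}, $v_+\ge1/\sum_Tp_Tc_T(b)$. As $b$ was arbitrary, \eqref{eq:dual} gives $v_+\ge\rho$.

\emph{Step 4: Strict inequality with a crown.} For $S\in\cL$, define $r_S$ by the first rule that applies:
\[
r_S=\begin{cases}0&\text{if $S$ contains no $U_i$},\\
1/3&\text{if $S\subseteq T_i$ for some $i\ge3$},\\
2/3&\text{if $S\subseteq T_2$},\\
1&\text{otherwise}.\end{cases}
\]
This $r$ is admissible. Give probability $1/4$ to each of $U_3$, $T_2$, $T_1$ and $F$, and take any configuration for $r$.

Nested sets with equal $r_S$ have equal $P_Sf$. Following $U_3\subset T_3\supset\dots\subset T_m\supset U_1$, we get $P_{U_3}f=P_{U_1}f$. Likewise $P_{U_2}f=P_{T_2}f$ and $P_{T_1}f=f$. Since $U_3\subset T_2$, the vectors
\[
d_1=P_{U_3}f,\qquad d_2=P_{T_2}f-P_{U_3}f,\qquad d_3=f-P_{T_2}f
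\]
are orthogonal, each with squared norm $1/3$. All three lie in $H_{T_1}$, because $U_1,U_2\subset T_1$. They are therefore eigenvectors of $M$ with eigenvalues $1$, $3/4$ and $1/2$. Every configuration has value $(1+4/3+2)/3$, so $v_+=13/9$.

Let $\beta$ be continuous and piecewise linear, with $\beta(0)=0$ and slopes $9/13$, $12/13$ and $18/13$ on the successive thirds of $[0,1]$. Then $b_S=\beta(r_S)$ is a potential. The Cauchy--Schwarz inequality gives $c_T(b)\le\int_0^{r_T}\beta'(t)^2\,dt$.

Equality for $T=T_1$ would require sets $S\subset S'\subset T_1$ with $r_S=1/3$ and $r_{S'}=2/3$. Some $U_j\subseteq S$ would then lie in $T_1$, in $T_2$, and in some $T_i$ with $i\ge3$. This is impossible in a crown. By \eqref{eq:dual},
\[
1/\rho<\sum_Tp_T\int_0^{r_T}\beta'(t)^2\,dt=9/13,
\]
so $\rho>v_+$. \qed

\subsection{Proofs of the Corollaries}

\emph{Corollary~\ref{cor:width}.} We follow the usual proof of the Kantorovich inequality. We have $p_FI\preceq M\preceq sI$, and $\bar r=\ip{f}{Mf}=\sum_Sp_Sr_S$ is fixed by the summaries. Convexity of $1/x$ gives
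\[
1/\bar r\le v\le(p_F+s-\bar r)/(p_Fs).
\]
The ratio of these bounds is at most $(p_F+s)^2/(4p_Fs)$. Since $\gamma\ge0$, the same holds for the ratio of two AREs.

For equality, take $R^2_W=0$ and $p_{\{1\}}=p_{\{2\}}=(s-p_F)/2$. In $\mathbb R^2$, let $P_{\{1\}}$ project onto a line at $45$ degrees to $f$. Let $P_{\{2\}}$ be either $P_{\{1\}}$ or $I-P_{\{1\}}$, and let $P_S=I$ for all other $S\ne\emptyset$. The two values are $(p_F+s)/(2p_Fs)$ and $2/(p_F+s)$. Both occur in trials, by Lemma~\ref{lem:gram} and Theorem~\ref{thm:range}. \qed

\emph{Corollary~\ref{cor:base}.} In the first case $Mf=p_yf$ and $\gamma\le2t$, so $\are^{-1}\le1-(1-p_y)t$. In the second case $\gamma=0$ and $M\preceq p_yI+(1-p_y)P_{\{1,\dots,K\}}$. Thus $v\ge t+(1-t)/p_y$, and $\are^{-1}\ge1-(1-p_y)t$. \qed

\emph{Corollary~\ref{cor:mar}.} The proof of Lemma~\ref{lem:bound} gives the efficiency bound with $\ip{h}{Mh}=\sum_SE\{\omega_S(P_Sh)^2\}$. As $P_\emptyset=0$, we have $\sum_Sp^-_SP_S\preceq M\preceq\sum_Sp^+_SP_S$, which gives the two inequalities. By Theorem~\ref{thm:range}, they are attained with $\omega=p^-$ and $\omega=p^+$. For intermediate values, mix the two residual models and let the censoring mechanism follow the baseline stratum. \qed

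\section{Proof of Auxiliary Lemmas}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:real}}

Let $Z$ be a spherically symmetric random vector in $H$ with identity covariance, whose characteristic function $\varphi$ vanishes outside a ball of some radius $a_0$. To obtain one, take a density proportional to $|\widehat\chi|^2$, with $\chi$ nonzero, smooth, radial and compactly supported, and rescale. Reflection symmetry gives
\begin{equation}\label{eq:sphere}
E(Z\mid PZ)=PZ\quad\text{for every orthogonal projection }P.
\end{equation}
The map $z\mapsto\ip{z}{Z}$ is an isometry into $L^2$. Put $Y'=\ip{f}{Z}$.

\emph{Step 1: The short-term outcomes.} Suppose that $W'$ has been defined jointly with $Z$. We use additive secret sharing, as in Benaloh and Leichter (1990). Fix a Borel injection $\iota:H\to[0,1)$. Given $(Z,W')$, and independently for each nonempty $S\in\cL$, draw shares $(V_{S,k})_{k\in S}$ uniformly from $[0,1)^S$ subject to
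\[
\sum_{k\in S}V_{S,k}=\iota(P_SZ)\pmod1.
\]
Put $L_k=(V_{S,k})_{S\ni k}$.

For $T\in\cL$, the vector $L_T$ contains all shares of each $S\subseteq T$. For every other $S$ it contains a proper subfamily of the shares, and these are independent uniform variables given $(Z,W')$. So $L_T$ determines $P_TZ$, and the law of $L_T$ given $(Z,W')$ depends only on $P_TZ$. Consequently, for any function $\Psi$ of $(Z,W')$,
\begin{equation}\label{eq:share}
E(Z\mid L_T,\Psi)=E(Z\mid P_TZ,\Psi).
\end{equation}

\emph{Step 2: A model with value at least $v$.} Take $W'$ constant. For $T\in\cL$, let $P'_T=P_T$, and let $P'_{T\cup\{y\}}$ project onto $H_T+\mathbb Rf$. By \eqref{eq:sphere} and \eqref{eq:share}, $E(Z\mid X'_S)=P'_SZ$ for all $S\in\cS$. The linear functions $\ip{z}{Z}$, with $z$ in the range of $P'_F$, thus form an invariant subspace of the model that contains $Y'$. The conditional expectations act on it as the $P'_S$.

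Hence the model has the required $r$. Its value is $\sup_{h\in H}\{2\ip{f}{h}-\ip{h}{M'h}\}$, where $M'=\sum_Sp_SP'_S$, because this expression is unchanged when $h$ is replaced by $P'_Fh$. Since $M'\preceq M$, the value is at least $v$.

\emph{Step 3: A model with value at most $v$.} First replace $P_S$ by $I$ whenever $r_S=1$. This gives a configuration for $r$ with value at most $v$, which we shall realize exactly. The aim is to choose $W'$ so that $(W',Y')$ determines $Z$, while $W'$ changes no regression on $P_SZ$ with $r_S<1$. We use rapidly growing frequencies, as in a classical Riesz product.

Let $\eta_1,\eta_2,\dots$ list each point of a countable dense subset of $H$ infinitely often. If $r_S<1$ then $f\notin H_S$. We can therefore choose real numbers $\lambda_j$ successively so that $\xi_j=\lambda_jf+\eta_j$ satisfies
\begin{equation}\label{eq:gap}
\text{dist}(\xi_j,H_S)>a_0+\sum_{l<j}\|\xi_l\|\quad\text{for all $S$ with }r_S<1.
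\end{equation}
Let $N_1,N_2,\dots$ be independent of each other and of $Z$, with density $(1+\cos x)/(2\pi)$ on $[0,2\pi)$. Then $Ee^{\pm iN_j}=1/2$, and $Ee^{ikN_j}=0$ for integers $|k|\ge2$. Define $W'=(W'_j)_{j\ge1}$ by
\[
W'_j=\ip{\xi_j}{Z}+N_j\pmod{2\pi}.
\]
This sequence can be coded as one real variable. Construct the $L_k$ as in Step 1.

We have $e^{i(W'_j-\lambda_jY')}=e^{i\ip{\eta_j}{Z}}e^{iN_j}$. By the strong law of large numbers, averaging over the indices with $\eta_j=\eta$ recovers $e^{i\ip{\eta}{Z}}/2$. As $\eta$ ranges over a dense set, $Z$ is almost surely a measurable function of $(W',Y')$.

Now let $r_S<1$ and $t\in H_S$, and let $(k_j)$ be a finitely supported sequence of integers. Then
\begin{multline*}
E\Big[(I-P_S)Z\exp\Big\{i\ip{t}{Z}+i\sum_jk_jW'_j\Big\}\Big]\\
=-i\Big(\prod_jEe^{ik_jN_j}\Big)(I-P_S)\nabla\varphi\Big(t+\sum_jk_j\xi_j\Big).
\end{multline*}
If all $k_j=0$, this vanishes by \eqref{eq:sphere}. If some $|k_j|\ge2$, the product vanishes. In the remaining case, \eqref{eq:gap} at the last index with $k_j\ne0$ gives $\|t+\sum_jk_j\xi_j\|>a_0$, so the gradient vanishes. Uniqueness of Fourier transforms now gives $E(Z\mid W',P_SZ)=P_SZ$. In particular, $S=\emptyset$ gives $E(Z\mid W')=0$.

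It follows that $E(Z\mid W',X'_S)=P_SZ$ for every $S\in\cS$. For $r_S<1$ this uses \eqref{eq:share}. For $r_S=1$ both sides equal $Z$, which is determined by $(W',Y')$ if $y\in S$ and by $L_S$ otherwise. The linear functions of $Z$ therefore form an invariant copy of the modified configuration, so the model has the same $r$ and the same value as that configuration. \qed

\subsection{Proof of Lemma~\ref{lem:lattice}}

Kelly and Rival (1974) proved that a finite lattice has no crown if and only if it is dismantlable. This means that its elements can be deleted one at a time, leaving a sublattice at each stage, until one element remains. Each deleted element has at most one lower cover and at most one upper cover when it is deleted. We insert the elements in reverse order. For a single element the claim is immediate.

Suppose that $S$ is inserted. Let $B_-$ and $\Gamma_-$ belong to its lower cover, and take both to be zero if there is none. If $S$ has an upper cover, with pair $B_+$ and matrix $\Gamma_+$, put $J=B_+-B_-$; otherwise put $J=0$. Let $D=J^\top J$ and $\Lambda=\Gamma_S-\Gamma_-$, and let $D^\dagger$ be the Moore--Penrose inverse.

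If there is an upper cover, then $0\preceq\Lambda\preceq D=\Gamma_+-\Gamma_-$. This implies $DD^\dagger\Lambda=\Lambda$ and $\Lambda-\Lambda D^\dagger\Lambda\succeq0$. The last inequality also holds if there is no upper cover, since then $D=0$. Choose a pair $N$ orthogonal to all earlier vectors with $N^\top N=\Lambda-\Lambda D^\dagger\Lambda$, and set
\[
B_S=B_-+JD^\dagger\Lambda+N.
\]

Every earlier element $R<S$ lies at or below the lower cover. So $B_R^\top J=0$ and $B_R^\top B_S=\Gamma_R$. Every earlier element $T>S$ lies at or above the upper cover. So $B_T^\top J=D$ and $B_T^\top B_S=\Gamma_-+\Lambda=\Gamma_S$. Finally,
\[
B_S^\top B_S=\Gamma_-+\Lambda D^\dagger\Lambda+N^\top N=\Gamma_S.
\]
This completes the induction. \qed

\end{document}
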